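\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Zm}{\bm{Z}}
\newcommand{\Om}{\bm{\Omega}}

\title{The Exact Gain of Structured Coding for Asymmetric Sources in the Modulo-sum Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the modulo-sum problem, a decoder must recover the sum $Z$ of two separately encoded sources $X$ and $Y$.
Slepian-Wolf (SW) coding achieves the sum rate $H(X,Y)$, and the linear coding of K\"orner and Marton (KM) achieves $2H(Z)$.
Tsujino and Watanabe recently determined the binary sources for which the SW sum rate can be improved.
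Their theorem does not give the size of the best improvement, which has been known only on a measure-zero set of those sources.

We determine the optimal sum rate on open sets of such sources.
For binary sources, it equals $2H(Z)$ whenever the largest conditional bias of $X$ given $Z$ is at most one tenth of the bias of $Z$, and it is smaller than $2H(Z)$ when this ratio exceeds two.
Over every finite field, we characterize the positive symmetric sources around which KM coding remains optimal. We also prove that KM coding is optimal for all sufficiently correlated sources satisfying a positivity condition, even strongly biased ones.
Finally, we extend the Tsujino-Watanabe improvement theorem to all finite fields.
The converse evaluates one encoder on several coupled copies of the source and shows that a good code must be nearly additive.
\end{abstract}

\section{Introduction}
Slepian and Wolf \cite{SW} showed that correlated sources $X$ and $Y$ can be compressed separately at sum rate $H(X,Y)$.
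If the decoder needs only a function of the sources, a smaller rate may suffice. Han and Kobayashi \cite{HK} identified the functions for which the Slepian-Wolf (SW) region is optimal for every positive source.
The modulo-sum $Z$ is the basic example outside their class.
K\"orner and Marton (KM) \cite{KM} computed it at sum rate $2H(Z)$ by letting both encoders apply the same linear map, and they proved this optimal for symmetric binary sources.

For asymmetric sources, most progress has concerned achievability.
Ahlswede and Han (AH) \cite{AH} combined the two schemes through auxiliary random variables.
Sefidgaran, Gohari, and Aref \cite{SGA} conjectured that the resulting single-letter sum rate is never below $\min[H(X,Y),2H(Z)]$.
Kakishima and Watanabe \cite{KW} found numerically that a multi-letter version, built from parities of adjacent bits, can go below this value.
Tsujino and Watanabe \cite{TW} then proved that it improves on SW coding whenever $H(Z)<\min[H(X),H(Y)]$.
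SW coding is optimal otherwise \cite[Ex.~16.23]{CK}, so we now know exactly which binary sources admit a gain.
The optimal rate and the best auxiliary random variables were left open in \cite{TW}.

Finding the size of the gain requires a converse.
The strongest one we know is due to Nair and Wang \cite{NW}.
It can match KM coding only when $Z$ is exactly independent of $X$ or of $Y$.
To our knowledge, there has been no open set of binary sources on which the gain is both positive and known. In particular, it was not excluded that KM coding can be improved at almost every source.

In this work, we find such open sets and show that KM coding is optimal on them.
For binary sources we give an explicit criterion that is tight up to a constant factor (Theorem \ref{thm:main}).
Over an arbitrary finite field, we treat the neighborhoods of symmetric sources and the regime of high correlation (Theorem \ref{thm:field}).
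We also extend the theorem of \cite{TW} beyond binary alphabets (Theorem \ref{thm:sw}).
We do not determine the optimal sum rate for every source.

Our analysis writes the sum rate of a code as $2H(Z)$ plus a cost minus a saving.
The saving is the information that each message alone carries about $Z$.
The cost measures how far the messages are from being independent, and from determining each other once $Z$ is known.
A continuity argument around a symmetric source loses a term proportional to the block length, so it cannot give an exact rate.
We instead bound the saving by a small multiple of the cost.
The main step shows that the values of a low-cost encoder at three corners of a parallelogram nearly determine its value at the fourth.
This is an entropic relative of the linearity test of Blum, Luby, and Rubinfeld \cite{BLR}, and the use of coupled copies is in the spirit of entropic sumset arguments \cite{Tao}. Sumset inequalities were recently applied to a different distributed computation problem by Sun \cite{Sun}.
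We also use the less noisy comparison of channels \cite{KM77} and comparison with erasure channels \cite{PW}.

\section{Preparations}
Our notation is that of \cite{CK}. Mutual information is written $I(X\wedge Y)$, the binary entropy function is $h$, and logarithms have base 2.
A bold letter denotes $n$ i.i.d.\ copies of a random variable. Jointly distributed variables are copied jointly.

Let $(X,Y)\sim P_{XY}$ take values in $\F_q\times\F_q$, and let $Z=X-Y$. Replacing $Y$ by $-Y$ gives the sum.
A code consists of encoders $f,g$ on $\F_q^n$ and a decoder that estimates $\Zm$ from $(f(\bm X),g(\bm Y))$.
A pair $(R_X,R_Y)$ is achievable if the block error probability can be made to vanish with message sets of sizes at most $2^{nR_X+o(n)}$ and $2^{nR_Y+o(n)}$.
Let $\mathcal R$ be the set of achievable pairs and $R^*$ the minimum sum rate.

\begin{proposition}[\cite{SW,KM,AH}]\label{prop:ach}
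We have $R^*\le H(X,Y)$ and $(H(Z),H(Z))\in\mathcal R$. For every $m$, every function $U$ of $X^m$, and every function $V$ of $Y^m$,
\begin{equation}\label{eq:AH}
R^*\le \frac1m\big[H(U,V)+2H(Z^m|U,V)\big].
\end{equation}
\end{proposition}
The bound \eqref{eq:AH} holds over every finite field. The encoders send $(U,V)$ by SW coding and then apply a common linear code for $Z^m$ with side information $(U,V)$, which exists by \cite{Cs}.

The next two propositions concern $q=2$, where we write $\theta_{ij}=P_{XY}(i,j)$. They are quoted for comparison and are not used in our proofs.

\begin{proposition}[{\cite{TW}, \cite[Ex.~16.23]{CK}}]\label{prop:TW}
$R^*<H(X,Y)$ if and only if
\begin{equation}\label{eq:TW}
(\theta_{00}-\theta_{10})(\theta_{01}-\theta_{11})<0\quad\text{and}\quad(\theta_{00}-\theta_{01})(\theta_{10}-\theta_{11})<0 ,
\end{equation}
or equivalently $H(Z)<\min[H(X),H(Y)]$.
\end{proposition}

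\begin{proposition}[\cite{NW}]\label{prop:NW}
For $\lambda\ge1$, every achievable pair satisfies
\[
R_X+\lambda R_Y\ge H(X,Y)+\min_{U-X-Y}\big[\lambda H(Z|U)-H(Y|U)\big],
\]
and the same inequality with $X$ and $Y$ exchanged.
\end{proposition}
Taking $U$ constant shows that the right-hand side is at most $(1+\lambda)H(Z)-I(Y\wedge Z)$.
Hence these bounds miss the KM point unless $Z$ is independent of one of the sources.

We will repeatedly use two consequences of the chain rule:
\begin{align}
I(C\wedge T|\Omega)&\le I(N\wedge T|\Omega)+H(C|N,\Omega),\label{eq:F1}\\
I(N\wedge T|C,\Omega)&\le I(C\wedge N|T,\Omega)\quad\text{if $N$ is independent of $(T,\Omega)$.}\label{eq:F2}
\end{align}

\section{Main Result}
\subsection{Statement of Results}
For a binary source, the bias of $Z$ and the largest conditional bias of $X$ given $Z$ are
\[
\rho=\theta_{00}+\theta_{11}-\theta_{01}-\theta_{10},\qquad
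\mu=\max\left[\frac{|\theta_{00}-\theta_{11}|}{\theta_{00}+\theta_{11}},\ \frac{|\theta_{01}-\theta_{10}|}{\theta_{01}+\theta_{10}}\right].
\]

\begin{theorem}\label{thm:main}
Let $q=2$, $0<|\rho|<1$, and $\epsilon=\mu/|\rho|$.
\begin{enumerate}
\item[(i)] If $\epsilon\le1/10$, then
\[
\min_{(R_X,R_Y)\in\mathcal R}\big[\lambda R_X+(1-\lambda)R_Y\big]=H(Z)\qquad\text{for }20\epsilon^2\le\lambda\le1-20\epsilon^2 .
\]
In particular, $R^*=2H(Z)$, and the gain over SW coding is exactly $H(X|Z)-H(Z)$.
\item[(ii)] If $\epsilon>2$, then $R^*<2H(Z)$.
\end{enumerate}
\end{theorem}

The case $\epsilon=0$ is the theorem of K\"orner and Marton.
The set $\epsilon<1/10$ is open. It lies inside the region \eqref{eq:TW}, since the biases of $X$ and $Y$ are at most $\mu<|\rho|$.
For example, $(\theta_{00},\theta_{01},\theta_{10},\theta_{11})=(0.47,0.05,0.05,0.43)$ has $\epsilon=1/18$.
Thus $R^*=2h(0.1)\approx0.938$, while $H(X,Y)\approx1.468$. Here $Z$ is independent of neither source, so Proposition \ref{prop:NW} is not tight.

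On this set we can answer the question in \cite{TW} about the best auxiliary random variables. The answer also confirms the conjecture of \cite{SGA} there, even in multi-letter form.

\begin{corollary}
If $\epsilon\le1/10$, then for every $m$ the smallest sum rate of $m$-letter AH coding, over all auxiliary random variables, is $2H(Z)$.
\end{corollary}
\begin{proof}
Every AH sum rate is achievable, hence at least $2H(Z)$. Constant auxiliary random variables attain this value.
\end{proof}

The next theorem shows that neither a binary alphabet nor a small bias is essential.

\begin{theorem}\label{thm:field}
Let $q$ be any prime power.
\begin{enumerate}
\item[(a)] Let $\pi$ be a distribution on $\F_q$ with positive entries, and let $P^\circ(x,y)=\pi(x-y)/q$. Then $R^*=2H(Z)$ for all sources in some neighborhood of $P^\circ$ if and only if $\sum_z\pi(z)\chi(z)\ne0$ for every additive character $\chi$ of $\F_q$.
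\item[(b)] For every $c\in(0,1)$ there is $p_0>0$ such that $R^*=2H(Z)$ whenever $p=\Pr\{Z\neq0\}$ satisfies $0<p\le p_0$ and
\[
P_{X|Z}(x|z)\ge c,\qquad P_Z(z)\ge cp\qquad\text{for all }x,z .
\]
\end{enumerate}
\end{theorem}

For $q=2$, the condition on $P_Z$ in (b) holds automatically for small $p$.
So for every fixed $P_{X|Z}$ with positive entries, KM coding is optimal once $\Pr\{X\ne Y\}$ is small enough.

Our last result extends the improvement theorem of \cite{TW}. Define the Bhattacharyya coefficients
\[
\beta(s,t)=\sum_{x,y}\sqrt{P_{XY}(x,y)P_{XY}(x+s,y+t)}.
\]

\begin{theorem}\label{thm:sw}
Let $\F_q$ have characteristic $r$, and let $d\in\F_q\setminus\{0\}$. Put $\beta_1=\beta(d,d)$, and let $\beta_2$ be the maximum of $\beta(id,jd)$ over distinct $i,j\in\F_r$. Then for every $m\ge1$,
\[
R^*\le H(X,Y)-\frac1m\left[\frac{\beta_1^{\,m+1}}{(m+1)^{q^2}}-2r^2\beta_2^{\,m}\right].
\]
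In particular, $R^*<H(X,Y)$ if $\beta_1>\beta_2$.
\end{theorem}

For $q=2$, the condition $\beta_1>\beta_2$ is \eqref{eq:TW}, and the code in our proof is that of \cite{KW,TW}.
Larger fields show a new effect.
The source $(\theta_{00},\theta_{01},\theta_{10},\theta_{11})=(\frac14,\frac14,0,\frac12)$ and its transpose both violate \eqref{eq:TW}.
Their product, viewed as a source on $\F_4\cong\F_2^2$, has $\beta_1=1/2$ and $\beta_2=1/\sqrt8$ for $d=(1,1)$.
Thus SW coding can be optimal for each of two independent sources and suboptimal for the pair.

Theorems \ref{thm:field} and \ref{thm:sw} are proved in Appendices \ref{app:field} and \ref{app:sw}.

\subsection{Proof}
We now prove Theorem \ref{thm:main}, beginning with three tools that apply to every $q$.
Fix $n$ and arbitrary encoders, put $A=f(\bm X)$ and $B=g(\bm Y)$, and define
\[
\delta_X=H(A|B,\Zm),\quad \delta_Y=H(B|A,\Zm),\quad \delta=\delta_X+\delta_Y,\quad \Gamma=I(A\wedge B)+\delta .
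\]
The quantity $\Gamma$ is the cost described in the introduction.
We have $H(A|B)=I(A\wedge\Zm|B)+\delta_X$ and likewise for $H(B|A)$. Therefore
\begin{equation}\label{eq:identity}
H(A,B)=2I(\Zm\wedge A,B)+\Gamma-I(A\wedge\Zm)-I(B\wedge\Zm).
\end{equation}
Also $H(B|\Zm)-H(A|\Zm)=\delta_Y-\delta_X$, which gives
\begin{equation}\label{eq:balance}
H(B)-H(A|B)=I(A\wedge B)+H(B)-H(A)\le\Gamma-2\delta_X+I(B\wedge\Zm).
\end{equation}

\begin{lemma}\label{lem:reduction}
Let $0\le\kappa\le1/2$. Suppose that $I(A\wedge\Zm)\le\kappa\Gamma$ and $I(B\wedge\Zm)\le\kappa\Gamma$ for all $n,f,g$. Then $\min_{\mathcal R}[\lambda R_X+(1-\lambda)R_Y]=H(Z)$ for $\kappa\le\lambda\le1-\kappa$.
\end{lemma}

The second tool is a standard tensorization of the less noisy order.

\begin{lemma}\label{lem:compare}
Let $Y^n$ have independent letters, and let $T^n$ and $W^n$ be the outputs of two memoryless channels with input $Y^n$. The letter distributions and the channels may depend on the position. Let $0\le\eta\le1$, and suppose that $I(U\wedge T_k)\le\eta I(U\wedge W_k)$ for all $k$ and all $U-Y_k-(T_k,W_k)$. Then $I(F\wedge T^n)\le\eta I(F\wedge W^n)$ for every function $F$ of $Y^n$.
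\end{lemma}
Both lemmas are proved in Appendix \ref{app:basic}.

For the third tool, call random variables $V_0,\dots,V_{2l}$ a \emph{walk} if $(V_i,V_j)\sim P_{XY}$ whenever $i$ is odd and $|i-j|=1$. The differences $V_i-V_j$ of these pairs are its \emph{steps}.
Apply $g$ at the even points and $f$ at the odd points. Given the preceding value and the step, each new value has conditional entropy $\delta_X$ or $\delta_Y$, alternately.
So if all steps are functions of $\Sigma$, then
\begin{equation}\label{eq:walk}
H\big(g(\bm V_{2l})\,\big|\,g(\bm V_0),\bm\Sigma\big)\le l\delta .
\end{equation}

Now let $q=2$. Rename the symbols $0,1$ as $+1,-1$, so that $Z=XY$ and $\Ex Z=\rho$.
Flipping $Y$ if necessary, assume $\rho>0$, and let $p=(1-\rho)/2$. Put
\[
v(s)=\Ex[X|Z=s],\quad u(s)=\Ex[Y|Z=s]=sv(s),\quad a=\Ex X,\quad b=\Ex Y .
\]
All of these have absolute value at most $\mu$.
A pair of signs has distribution $P_{XY}$ exactly when its product $N$ has distribution $P_Z$ and its first member has conditional mean $v(N)$ given $N$. Equivalently, its second member has conditional mean $u(N)$.

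Assume $\epsilon\le1/10$.
Let $W$ be a sign with mean $w=b/\rho$, independent of $Z$. Then $|w|\le\epsilon$ and $WZ\sim P_Y$.
We measure the information in $B$ against the reference quantity
\[
S=I\big(g(\bm W\Zm)\wedge\bm W\big),
\]
where the product is taken letterwise.

\begin{lemma}\label{lem:variance}
Let $Y'\sim P_Y$ and $T$ be jointly distributed, and let $\eta=2.05\,\Var(\Ex[Y'|T])/\rho^2$. If $\eta\le1$, then $I(g(\bm Y')\wedge\bm T)\le\eta S$.
\end{lemma}

The next lemma expresses the approximate additivity of $g$.

\begin{lemma}\label{lem:four}
Let $\Delta$ and $E$ be independent signs with means $\rho^2$ and $0$. Suppose that the signs
\[
Y_1,\qquad Y_2=Y_1\Delta,\qquad Y_3=Y_1E,\qquad Y_4=Y_1\Delta E
\]
all have mean $b$. Put $B_i=g(\bm Y_i)$ and $l=\lceil1/(2p)\rceil$. Then
\[
Q:=H(B_4|B_1,B_2,B_3)\le(2l+2)\delta+16.4\,\epsilon^2S .
\]
\end{lemma}
These lemmas are proved in Appendices \ref{app:variance} and \ref{app:four}.

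We apply Lemma \ref{lem:four} to the following coupling. Let $Z,Z'$ be independent with distribution $P_Z$, and put
\begin{equation}\label{eq:xi}
\xi(s,s')=v(s)+v(s')-a .
\end{equation}
For $\xi=\xi(Z,Z')$ we have $\Ex[\xi|Z]=v(Z)$, $\Ex[\xi|Z']=v(Z')$, $|\xi|\le3\mu$, and $\Ex\xi^2=a^2+2\Var v(Z)\le2\mu^2$.
Draw signs $W$ and $X_3$ according to
\[
\Pr\{W=i,X_3=j\,|\,Z,Z'\}=\tfrac14(1+wi+\xi j).
\]
This is a distribution because $|w|+|\xi|\le4\epsilon$. The variables $W,Z,Z'$ are mutually independent. Set
\[
Y_1=WZ',\qquad Y_2=WZ,\qquad Y_3=X_3Z,\qquad Y_4=X_3Z' .
\]
Both $(X_3,Y_3)$ and $(X_3,Y_4)$ have distribution $P_{XY}$, and $Y_1,Y_2\sim P_Y$.
Given $(Z,Z')$, the sign $WX_3$ is uniform. Thus $E=Y_1Y_3$ is uniform and independent of $\Delta=ZZ'$, and Lemma \ref{lem:four} applies.

Let $\Omega=(W,Z')$ and $A_3=f(\bm X_3)$. Then
\begin{align*}
H(B)-S=H(B_2|\Om)&\ge H(B_2|\Om,B_3)\\
&\overset{(a)}{\ge}H(B_4|\Om,B_3)-Q\\
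&\overset{(b)}{\ge}H(A_3|\Om,B_3)-Q-\delta_X\\
&\overset{(c)}{\ge}H(A|B)-I(\Zm\wedge\Om|B_3)-Q-2\delta_X\\
&\overset{(d)}{=}H(A|B)-I(B_3\wedge\Zm|\Om)+I(B\wedge\Zm)-Q-2\delta_X .
\end{align*}
Here (a) holds because $B_1$ is a function of $\Om$, and (b) holds because $H(A_3|B_4,\Zm')=\delta_X$. Step (c) is \eqref{eq:F1} with $H(A_3|B_3,\Zm)=\delta_X$, and (d) uses the independence of $\Zm$ and $\Om$.
Combining this with \eqref{eq:balance}, we obtain
\begin{equation}\label{eq:key}
S\le\Gamma+Q+I(B_3\wedge\Zm,\Om).
\end{equation}

The last term is a small multiple of $S$. Indeed, $\Ex[Y_3|W,Z,Z']=Z\xi/(1+wW)$ has second moment $\Ex\xi^2/(1-w^2)\le2\mu^2/0.99$. Lemma \ref{lem:variance} therefore gives $I(B_3\wedge\Zm,\Om)\le4.2\epsilon^2S$.
Since $(16.4+4.2)\epsilon^2\le0.21$, Lemma \ref{lem:four} and \eqref{eq:key} yield
\[
0.79\,S\le(2l+3)\Gamma\le(1/p+5)\Gamma .
\]
We also have $\Var u(Z)\le4p(1-p)\mu^2$. A further application of Lemma \ref{lem:variance} gives
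\[
I(B\wedge\Zm)\le8.2\,p(1-p)\epsilon^2S\le\frac{8.2\,(1-p)(1+5p)}{0.79}\,\epsilon^2\Gamma\le20\epsilon^2\Gamma ,
\]
because $(1-p)(1+5p)\le1.8$.
The quantities $\epsilon$ and $\Gamma$ are unchanged when the two terminals are exchanged, so the same bound holds for $I(A\wedge\Zm)$. Part (i) follows from Lemma \ref{lem:reduction}.

For part (ii), $\epsilon>2$ forces $\rho<1/2$. Both values of $Z$ then have probability greater than $1/4$, so $\Ex[v(Z)^2]\ge\mu^2/4>\rho^2$.
The function
\[
\psi(t)=h\Big(\frac{1-\sqrt t}{2}\Big)=1-\log e\sum_{k\ge1}\frac{t^k}{2k(2k-1)}
\]
is concave and strictly decreasing on $[0,1]$. Hence $H(X|Z)=\Ex\psi(v(Z)^2)<\psi(\rho^2)=H(Z)$, and $R^*\le H(X,Y)<2H(Z)$. \qed

\section{Conclusion}
We have determined the exact gain over SW coding on open sets of asymmetric sources.
On these sets, no code improves on the sum rate of KM coding.
The proof bounds the possible saving of a code by its departure from the independence and additivity of a KM code. Because this bound has no additive error, it gives the exact rate.

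Several questions remain.
We have not found the exact boundary of the set on which KM coding is optimal, and we did not optimize the constant $1/10$.
The sum rate is still unknown where neither classical scheme is optimal, for instance when \eqref{eq:TW} holds and $2H(Z)\ge H(X,Y)$.
Our converse does not cover sources with a zero entry.
Finally, for $q>2$ we have shown only that the condition of Theorem \ref{thm:sw} is sufficient.

\appendix
\subsection{Proofs of Lemmas \ref{lem:reduction} and \ref{lem:compare}}\label{app:basic}
For Lemma \ref{lem:reduction}, assume $\lambda\le1/2$ by symmetry, and write $J=I(\Zm\wedge A,B)$.
We have $H(B)\ge I(\Zm\wedge B|A)=J-I(A\wedge\Zm)$. Together with \eqref{eq:identity}, this gives
\begin{align*}
\lambda H(A)+(1-\lambda)H(B)&\ge\lambda H(A,B)+(1-2\lambda)H(B)\\
&\ge J+\lambda\Gamma-(1-\lambda)I(A\wedge\Zm)-\lambda I(B\wedge\Zm)\ \ge\ J+(\lambda-\kappa)\Gamma\ \ge\ J.
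\end{align*}
By Fano's inequality, $J\ge nH(Z)-o(n)$ when the error probability vanishes. KM coding attains the resulting bound. \qed

For Lemma \ref{lem:compare}, let $\tilde W_k$ equal $W_k$ with probability $\eta$ and an erasure otherwise, independently of everything else.
The variable $J_k=(T^{k-1},\tilde W_{k+1}^n)$ is independent of the $k$th letters. Telescoping gives
\[
I(F\wedge T^n)-I(F\wedge\tilde W^n)=\sum_k\big[I(F,J_k\wedge T_k)-\eta I(F,J_k\wedge W_k)\big]\le0,
\]
since $(F,J_k)-Y_k-(T_k,W_k)$ is a Markov chain. Moreover,
\[
I(F\wedge\tilde W^n)=\eta\sum_kI(F,\tilde W^{k-1}\wedge W_k)\le\eta\sum_kI(F,W^{k-1}\wedge W_k)=\eta I(F\wedge W^n).
\]
This proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem:variance}}\label{app:variance}
We compare the channel $Y'\to T$ with the channel $WZ\to W$. Both have input distribution $P_Y$.
Replace this input by one with mean $b+t$, and let $P'_T$ and $P'_W$ be the new output distributions.
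The input likelihood ratio is $1+t(y-b)/(1-b^2)$. Bounding divergence by $\chi^2$-divergence, we get, in nats,
\[
D(P'_T\|P_T)\le\frac{t^2\Var(\Ex[Y'|T])}{(1-b^2)^2}.
\]
The mean of $W$ changes by $t\rho(1-w^2)/(1-b^2)$, so Pinsker's inequality gives
\[
D(P'_W\|P_W)\ge\frac{t^2\rho^2(1-w^2)^2}{2(1-b^2)^2}.
\]
As $2/(1-w^2)^2\le2.05$, we have $D(P'_T\|P_T)\le\eta D(P'_W\|P_W)$.
Averaging over the values of $U$ verifies the hypothesis of Lemma \ref{lem:compare}. \qed

\subsection{Proof of Lemma \ref{lem:four}}\label{app:four}
The hypotheses fix the means of all seven nonconstant monomials in $(Y_1,\Delta,E)$, and hence its distribution.
We may therefore prove the bound in any one realization. We construct one in which each side of the parallelogram is a walk.

Let $\Sigma=(M,M')$ consist of two independent signs with distribution $P_Z$, and put $\Delta=MM'$.
Independently of $\Sigma$, draw a uniform sign $E$ and then $\Theta=(N_1,\dots,N_{2l})$ as follows.
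\begin{itemize}
\item If $E=1$, all $N_j$ equal one sign with distribution $P_Z$.
\item If $E=-1$, draw an odd integer $K\in[1,2l-1]$ with mean $2lp$. This is possible because $1\le2lp\le2l-1$. Set $N_j=-1$ on a uniformly random set of $K$ indices, and $N_j=1$ elsewhere.
\end{itemize}
Then $\prod_jN_j=E$, and each $N_j$ has distribution $P_Z$ and is independent of $E$.
With $\xi$ as in \eqref{eq:xi}, draw $Y_1$ with conditional mean
\[
\zeta=\Ex[Y_1|\Sigma,\Theta]=(1+E)\Big[M\xi(M,M')+\frac{1+\Delta}{1+\rho^2}\big(u(N_1)-b\big)\Big].
\]
This is legitimate because $|\zeta|\le6\mu+8\mu/(1+\rho^2)\le10\epsilon\le1$.
Define $Y_2,Y_3,Y_4$ as in the statement.
Using $E(1+E)=1+E$, $\Delta(1+\Delta)=1+\Delta$, and $\Ex[M\xi]=\Ex[M'\xi]=b$, we find
\begin{align}
\Ex[Y_1|\Sigma]=\Ex[Y_3|\Sigma]&=M\xi(M,M'),\label{eq:side1}\\
\Ex[Y_1|\Theta]=\Ex[Y_2|\Theta]&=(1+E)u(N_1).\label{eq:side2}
\end{align}

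Start at $Y_1$ or $Y_3$ and multiply by $M$ and then by $M'$. By \eqref{eq:side1}, the middle point has conditional mean $v(M)$ given $M$, and $v(M')$ given $M'$.
So we obtain walks of length $2$ from $Y_1$ to $Y_2$ and from $Y_3$ to $Y_4$.

Next, start at $Y_1$ or $Y_2$ and multiply successively by $N_1,\dots,N_{2l}$.
By \eqref{eq:side2}, each even point has conditional mean $2u(N_1)$ given $\Theta$ when $E=1$, and $0$ when $E=-1$.
Its conditional mean given any one $N_j$ is therefore $u(N_j)$.
So we obtain walks of length $2l$ from $Y_1$ to $Y_3$ and from $Y_2$ to $Y_4$.
In particular, all four corners have mean $b$, as required.

By \eqref{eq:walk}, $H(B_2|B_1,\bm\Sigma)$ and $H(B_4|B_3,\bm\Sigma)$ are at most $\delta$, while $H(B_3|B_1,\bm\Theta)$ and $H(B_4|B_2,\bm\Theta)$ are at most $l\delta$. Applying \eqref{eq:F1} and then \eqref{eq:F2},
\begin{align*}
Q&\le H(B_4|B_3,\bm\Sigma)+H(B_4|B_2,\bm\Theta)+I(\bm\Sigma\wedge\bm\Theta|B_1,B_2,B_3)\\
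&\le(l+1)\delta+I(\bm\Sigma,B_2\wedge\bm\Theta,B_3|B_1)\\
&\le(2l+2)\delta+I(\bm\Sigma\wedge\bm\Theta|B_1)\\
&\le(2l+2)\delta+I(B_1\wedge\bm\Sigma,\bm\Theta).
\end{align*}
Finally,
\[
\Ex\zeta^2=2\Big[\Ex\xi^2+\frac{2}{1+\rho^2}\Var u(Z)\Big]\le8\mu^2 .
\]
Lemma \ref{lem:variance} gives $I(B_1\wedge\bm\Sigma,\bm\Theta)\le16.4\epsilon^2S$. \qed

\subsection{Proof of Theorem \ref{thm:field}}\label{app:field}
We return to additive notation.

\emph{Necessity in (a).}
Suppose that a Fourier coefficient of $\pi$ vanishes.
Let $Z\sim\pi$. Independently, let $Y$ equal $0$ with probability $s\in(0,1)$ and be uniform otherwise. Put $X=Y+Z$. This source tends to $P^\circ$ as $s\to0$.

Take $m=q-1$, index the letters by $j\in\F_q\setminus\{0\}$, and let $L(x^m)=\sum_jjx_j$.
For every nontrivial $\chi$, the characters $\chi(j\,\cdot)$ run through all nontrivial characters. Hence $\Ex\chi(L(Z^m))=0$ and $\Ex\chi(L(Y^m))=s^m$.
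So $L(Z^m)$ is uniform, whereas $V=L(Y^m)$ is not.
With $U=L(X^m)$, we get $H(U,V)=\log q+H(V)$ and $I(Z^m\wedge U,V)=\log q$. By \eqref{eq:AH},
\[
R^*\le2H(Z)-\frac{\log q-H(V)}{m}<2H(Z).
\]

\emph{Setting for sufficiency in (a) and for (b).}
Put $p=\Pr\{Z\ne0\}$. Let $\gamma=\|P_{XY}-P^\circ\|_1$ in case (a), and $\gamma=p$ in case (b).
Constants, including those in $O(\cdot)$, depend only on $\pi$ in (a) and only on $(q,c)$ in (b). They never depend on $n,f,g$. We take $\gamma$ sufficiently small.
The hypotheses are preserved when the terminals are exchanged. By Lemma \ref{lem:reduction}, it suffices to bound one of $I(A\wedge\Zm)$ and $I(B\wedge\Zm)$ by $O(\gamma)\Gamma$.

Dividing Fourier transforms, we solve $P_W*P_Z=P_Y$.
The solution is within $O(\gamma)$ of the uniform distribution in (a), and of $P_{Y|Z=0}$ in (b). It is therefore a distribution with entries bounded below.
The matrix of the channel $W+Z\to W$ is within $O(\gamma)$ of the invertible matrix $(\pi(y-w))_{y,w}$ in (a), and of the identity in (b).
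In nats,
\begin{equation}\label{eq:pinsker}
\tfrac12\|P'-P\|_1^2\le D(P'\|P)\le\|P'-P\|_1^2/\min P .
\end{equation}
Hence there is a constant $t\in(0,1]$ such that this channel satisfies $tI(U\wedge W+Z)\le I(U\wedge W)$ for all $U-(W+Z)-W$.
As before, let $S=I(g(\bm W+\Zm)\wedge\bm W)$.

\emph{Step 1: Weak observations.}
For variables jointly distributed with an input $V\sim P_Y$, define
\[
\tau(N|\Omega)=\max_\omega\Big[1-\sum_\nu\min_yP_{N|V\Omega}(\nu|y,\omega)\Big],
\]
with the minimum over $y$ of positive conditional probability. Write $\tau(N)$ when $\Omega$ is constant.
A channel with $\tau(N)\le\eta$ is a degraded version of the erasure channel that reveals its input with probability $\eta$. It therefore satisfies $I(U\wedge N)\le\eta I(U\wedge V)$.

We claim that if $\tau(\Omega)\le t/2$ and $\tau(N|\Omega)=O(\gamma)$, then every function $F$ of $(\bm V,\Om)$ satisfies
\begin{equation}\label{eq:weak}
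I(F\wedge\bm N|\Om)\le O(\gamma)\big[S+H(F|g(\bm V),\Om)\big].
\end{equation}
To see this, let $\tilde V$ independently reveal $V$ with probability $t/2$.
Lemma \ref{lem:compare}, applied conditionally on each value of $\Om$, gives
\[
I(F\wedge\bm N|\Om)\le O(\gamma)I(F\wedge\tilde{\bm V}|\Om)\le O(\gamma)\big[I(g(\bm V)\wedge\tilde{\bm V},\Om)+H(F|g(\bm V),\Om)\big].
\]
Since $\tau(\tilde V,\Omega)\le t$, the same lemma bounds the last mutual information by $S$. This proves \eqref{eq:weak}.
In both cases $\tau(Z)=O(\gamma)$ for the input $Y$, so $I(B\wedge\Zm)\le O(\gamma)S$.

\emph{Step 2: Joining two copies of $Y$.}
Choose $l\ge2$ with $P_{Z|Y}(z|y)\ge1/(lq)$ for all $y,z$. We may take $l=O(1)$ in (a) and $l=O(1/p)$ in (b).
Let $V,V'\sim P_Y$ be jointly distributed, with $\tau(V'-V)\le t/2$ for the input $V$. We claim that
\begin{equation}\label{eq:transport}
H\big(g(\bm V')\,\big|\,g(\bm V),\bm V'-\bm V\big)=O(l\delta+\gamma S).
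\end{equation}

Define a channel $K$ by $P_{Z|Y}=(1-1/l)K+1/(lq)$.
Draw $N\sim K(\cdot|V)$ and $N'\sim K(\cdot|V')$, conditionally independently given $(V,V')$.
Independently of these, draw $J$ uniformly from $\{1,\dots,l\}$ and $M$ uniformly from $\F_q$. Set
\[
V_{2j}=\begin{cases}V,&j<J,\\V',&j\ge J,\end{cases}\qquad
V_{2j-1}=\begin{cases}V+N,&j<J,\\V+M,&j=J,\\V'+N',&j>J.\end{cases}
\]
In each adjacent pair, the step is uniform and independent of the even point with probability $1/l$. Otherwise it is drawn from $K$ given the even point.
So this is a walk from $V$ to $V'$, and its steps are functions of $(V'-V,N,N',J,M)$.

Let $H_0$ be the left-hand side of \eqref{eq:transport}. By \eqref{eq:walk} and the independence of $(J,M)$,
\[
H_0\le l\delta+I\big(g(\bm V),g(\bm V')\wedge\bm N,\bm N'\,\big|\,\bm V'-\bm V\big).
\]
We have $\tau(N,N'|V'-V)\le2\tau(Z)/(1-1/l)=O(\gamma)$. Thus \eqref{eq:weak} gives $H_0\le l\delta+O(\gamma)(S+H_0)$, which proves \eqref{eq:transport}.

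\emph{Step 3: Interpolation.}
Let $Z,Z'$ be independent with distribution $P_Z$, and put $\Delta=Z-Z'$.
Call a conditional distribution $\alpha(y|z,z')$ of $Y_1$ \emph{admissible} if $Y_1$ and $Y_2=Y_1+\Delta$ both have distribution $P_Y$.
With $B_i=g(\bm Y_i)$, define
\[
\Phi(\alpha)=H(B_2|B_1,\Zm').
\]
One admissible choice is $\alpha_0(y|z,z')=P_W(y-z')$, for which $Y_1=W+Z'$ and $Y_2=W+Z$.

For another, define $\xi(x|z,z')=1/q$ when $z,z'\neq0$, and
\[
\xi(x|z,0)=\xi(x|0,z)=\frac{P_{X|Z}(x|z)-p/q}{1-p}\quad(z\ne0),\qquad
\xi(x|0,0)=\frac{P_{X|Z}(x|0)-\sum_{z\ne0}P_Z(z)\xi(x|0,z)}{1-p}.
\]
Averaging $\xi$ over either conditioning variable gives $P_{X|Z}$.
Let $\alpha_1(y|z,z')=\xi(y+z|z,z')$. Under $\alpha_1$, the variable $X_*=Y_1+Z$ satisfies $(X_*,Y_1)\sim P_{XY}$ and $(X_*,Y_2)\sim P_{XY}$.

Every convex combination of $\alpha_0$ and $\alpha_1$ is admissible and has entries at least some constant $c_1>0$. In (a), these entries are $1/q+O(\gamma)$.
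Fix a constant $\sigma\in(0,c_1)$, with $\sigma\le ct/4$ in (b).
Divide the segment from $\alpha_0$ to $\alpha_1$ into $\lceil2q/\sigma\rceil$ equal parts, and let $\alpha,\alpha'$ be consecutive points. Given $(Z,Z')$, draw $(Y_1,Y_3)$ from
\[
\Pi(y,y')=\mathbf 1[y=y']\Big(\alpha(y)-\frac\sigma q\Big)+\frac\sigma{q^2}+\frac{\alpha'(y')-\alpha(y')}q ,
\]
where the dependence on $(Z,Z')$ is suppressed.
This distribution has marginals $\alpha$ and $\alpha'$, and its entries are at least $\sigma/(2q^2)$.
The difference $E=Y_3-Y_1$ takes each nonzero value with conditional probability $\sigma/q$, so it is independent of $(Z,Z')$.
Put $Y_2=Y_1+\Delta$ and $Y_4=Y_3+\Delta=Y_2+E$.

We check the hypotheses of Steps 1 and 2 for each input $Y_i$ and each $\Omega\in\{\Delta,E,Z',(Z',E)\}$.
\begin{itemize}
\item In (a), the conditional distribution of $Y_i$ given $(Z,Z',E)$ is $1/q+O(\gamma)$. Thus $\tau(\Omega)$, $\tau(Z|Z')$, and $\tau(Z|Z',E)$ are all $O(\gamma)$.
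\item In (b), $\Pr\{\Omega\ne0\}\le\sigma+2p$, so $\tau(\Omega)\le(\sigma+2p)/c\le t/2$. The conditional probabilities of $Y_i$ given $(Z,Z',E)$ are bounded below, and $Z$ is independent of $(Z',E)$. Thus $\tau(Z|Z')$ and $\tau(Z|Z',E)$ are $O(p)$.
\end{itemize}
By \eqref{eq:F1}, \eqref{eq:F2}, and the chain rule,
\begin{align*}
\Phi(\alpha')&\le H(B_4|B_3,\Zm',\bm E)+H(B_4|B_3,\bm\Delta)+I(B_3\wedge\Zm|\Zm',\bm E),\\
H(B_4|B_3,\Zm',\bm E)&\le H(B_1|B_3,\bm E)+\Phi(\alpha)+H(B_4|B_2,\bm E).
\end{align*}
Using \eqref{eq:weak} and \eqref{eq:transport}, we get $\Phi(\alpha')\le\Phi(\alpha)+O(l\delta+\gamma S)$.
The number of parts is constant, so
\[
\Phi(\alpha_1)\le\Phi(\alpha_0)+O(l\delta+\gamma S).
\]

It remains to evaluate the two ends.
Under $\alpha_0$, we have $I(\Zm\wedge\bm W|B_1,\Zm')=0$. So \eqref{eq:F1} and \eqref{eq:transport} give
\[
\Phi(\alpha_0)\le H(B_2|\bm W,\Zm')+H(B_2|B_1,\bm\Delta)\le H(B)-S+O(l\delta+\gamma S).
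\]
Under $\alpha_1$, inequalities \eqref{eq:F1}, \eqref{eq:F2}, and \eqref{eq:weak} give
\[
\Phi(\alpha_1)\ge H(f(\bm X_*)|B_1,\Zm')-\delta_X\ge H(A|B)-2\delta_X-I(B_1\wedge\Zm|\Zm')\ge H(A|B)-2\delta_X-O(\gamma)S .
\]
The last three displays and \eqref{eq:balance} imply $S\le\Gamma+O(l\delta+\gamma S)$. Hence
\begin{equation}\label{eq:crude}
S=O(l\Gamma).
\end{equation}

\emph{Step 4: Completion.}
In (a), $l$ is constant. Therefore $I(B\wedge\Zm)\le O(\gamma)S\le O(\gamma)\Gamma$, as required.

In (b), \eqref{eq:crude} gives only $S=O(\Gamma/p)$, and we need one more comparison.
Put $s=ct/2$. Let $T$ be uniform on $\F_q$ and independent of $Z$, and couple it with the source by
\[
P_{X|ZT}(x|z,j)=P_{X|Z}(x|z)+s\big(\mathbf 1[x=j]-1/q\big).
\]
The distribution of $(X,Y)$ is unchanged. For the input $Y$, we have $\tau(T)\le s/c=t/2$ and $\tau(Z|T)=O(p)$.
By \eqref{eq:F1}, \eqref{eq:F2}, and \eqref{eq:weak},
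\[
I(A\wedge\bm T)\le I(A\wedge B)+\delta_X+I(B\wedge\Zm|\bm T)\le\Gamma+O(p)S=O(\Gamma).
\]
The matrix $P_{X|T}(x|j)=P_X(x)+s(\mathbf 1[x=j]-1/q)$ has a bounded inverse, and hence so does $P_{T|X}$.
Also, $\tau(Z)=O(p)$ for the input $X$. By \eqref{eq:pinsker},
\[
I(U\wedge Z)\le O(p)I(U\wedge X)\le O(p)I(U\wedge T)\qquad\text{for all }U-X-(Z,T).
\]
Lemma \ref{lem:compare} now gives $I(A\wedge\Zm)\le O(p)I(A\wedge\bm T)\le O(p)\Gamma$. \qed

\subsection{Proof of Theorem \ref{thm:sw}}\label{app:sw}
Let $e=(d,-d,d,-d,\dots)\in\F_q^m$, and let $U$ and $V$ be the cosets of $X^m$ and $Y^m$ modulo $\{ie:i\in\F_r\}$.
This generalizes the adjacent parities of \cite{KW,TW}.
Write $P^m$ for the distribution of $(X^m,Y^m)$. The right-hand side of \eqref{eq:AH} equals
\[
H(X,Y)-\frac1m\big[H(X^m|U,V,Z^m)-H(Z^m|U,V)\big].
\]

Every distribution $\nu$ satisfies $H(\nu)\le2\log\sum_i\sqrt{\nu_i}\le2\sum_{i\ne j}\sqrt{\nu_i\nu_j}$.
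Apply this to $Z^m$ given each value of $(U,V)$, and use the subadditivity of the square root and $\beta(-s,-t)=\beta(s,t)$. We obtain
\[
H(Z^m|U,V)\le2\sum_{i\ne j}\sum_{x,y}\sqrt{P^m(x,y)P^m(x+ie,y+je)}\le2r^2\beta_2^m .
\]

Given $(U,V,Z^m)$, the possible source pairs form a set $\{(x+ie,y+ie):i\in\F_r\}$.
A distribution $\nu$ on $\F_r$ satisfies $H(\nu)\ge2(1-\max_i\nu_i)\ge\sum_i\min[\nu_i,\nu_{i+1}]$. Hence
\[
H(X^m|U,V,Z^m)\ge\Lambda_m:=\sum_{x,y}\min\big[P^m(x,y),P^m(x+e,y+e)\big].
\]
Summing out the last letter shows that $\Lambda_m$ is nonincreasing in $m$.

We may assume $\beta_1>0$. Let $k=\lceil m/2\rceil$, and draw $2k$ letters from the distribution $\sqrt{P^{2k}(x,y)P^{2k}(x+e,y+e)}/\beta_1^{2k}$.
Because the signs in $e$ alternate, the log-likelihood ratio of the two factors has the form $L-L'$, where $L$ and $L'$ are independent and identically distributed.
Each is a function of the joint type of $k$ letters, so it takes at most $(k+1)^{q^2}$ values. Thus $\Pr\{L=L'\}\ge(k+1)^{-q^2}$.
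When $L=L'$, the minimum of the two factors equals their geometric mean. Therefore
\[
\Lambda_m\ge\Lambda_{2k}\ge\frac{\beta_1^{2k}}{(k+1)^{q^2}}\ge\frac{\beta_1^{m+1}}{(m+1)^{q^2}},
\]
which proves the theorem. \qed

\end{document}
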